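# Hard diffractive ρ-meson production at arbitrary twist: impact factor, dictionary and end-point behaviour

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Collinear factorization of exclusive meson electroproduction is established at leading twist [1]. Transverse ρ production starts at twist 3, where the collinear convolution diverges at the end points [2]. At high energy one can use $k_T$-factorization instead, and the distribution amplitudes (DAs) of the meson then enter through the $\gamma^*\to\rho$ impact factor. It is not obvious that the twist expansion of this object can be continued. The coefficient functions become more singular as the twist grows, and every additional gluon brings a soft pole.

Anikin, Ivanov, Pire, Szymanowski and Wallon [3, 4] computed the forward impact factor at twist 3. They used both Light-Cone Collinear Factorization (LCCF) and Covariant Collinear Factorization (CCF), and showed that the two results agree, are gauge invariant and have no end-point singularity. A dipole form followed in [5]. Boussarie, Fucilla, Szymanowski and Wallon [6] included arbitrary momentum transfer, all helicities and saturation; see also [7]. Their two- and three-parton overlaps keep the full transverse dependence, but states with more partons contribute from twist 4 on. End-point contributions of all twists have been studied in a two-parton model [8]. To our knowledge, no complete result beyond twist 3 has been published.

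This paper treats every twist $\tau$, with all Fock states, for all helicities and any momentum transfer. The approximations are those of [3–7]: massless quarks, eikonal scattering and tree-level coefficient functions. We take $Q^2>0$. There are three results.

1. The twist-$\tau$ amplitude on an arbitrary target is an explicit finite sum, Eqs. (3) and (13).
2. LCCF and CCF agree at every twist, through the dictionary (6).
3. No end-point singularity occurs at any twist, provided the gauge-invariant DAs vanish at least half as fast as conformal partial waves (condition (C) below). The two-gluon impact factor then obeys

$$
|\Phi_\tau(k_1,k_2)|\le C_\tau\,Q^{1-\tau}L\!\left(\frac{|k_1||k_2|}{Q^2}\right),\qquad
L(a)=\begin{cases}a\,(1+|\ln a|)^3,&a\le1,\\ 1,&a\ge 1.\end{cases}
\tag{1}
$$

The third result is the main one. It also shows that the end-point divergences of the collinear limit are at worst logarithmic, whatever the twist of the meson. Its proof rests on a bound for multi-parton photon wave functions that is uniform in the momentum fractions, and on colour coherence for the softest parton.

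## 2 LCCF factorization at arbitrary twist

### 2.1 Factorization to all twists

We work in the gauge $n\cdot A=0$, with photon momentum $q$ such that $q^+=q\cdot n=1$ and $q_\perp=0$. Let $H=2P^-$ be the light-front Hamiltonian. Its free part is $\sum_i\ell_i^2/y_i$, where $\ell_i$ are transverse momenta and $y_i$ momentum fractions.

The target acts at $x^+=0$ through an operator $\hat S$, which rotates the colour of a parton at transverse position $x$ by a Wilson line $U(x)$. Integrating the photon vertex over $x^+$ gives, up to an overall constant [9],

$$
\mathcal A=\langle\rho|\,(\hat S-1)\,(Q^2+H)^{-1}|J\rangle .
\tag{2}
$$

Here $|J\rangle$ is the state created by the electromagnetic current. The QED Ward identity holds because $\hat S$ commutes with $J^+$. A longitudinal photon may therefore be coupled through $QJ^+$.

Insert $N$-parton states in (2), with positions $b+x_i$ and $\sum_i y_ix_i=0$. Let $\Psi_N$ and $F_N$ be the components of $|\rho\rangle$ and of $(Q^2+H)^{-1}|J\rangle$. Both are colour singlets. The collinear expansion is the Taylor expansion of $\Psi_N^*$ in the $x_i$. With a multi-index $\nu=(\nu_1,\dots,\nu_N)$ and $\varphi_{N,\nu}=\partial_x^\nu\Psi_N^*|_{x=0}$, the term of collinear twist $\tau$ is

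$$
\mathcal A_\tau(b)=\sum_{N+|\nu|=\tau}\frac1{N!\,\nu!}\int[dy]\;\varphi_{N,\nu}(y)\int[dx]\;x^\nu\,\mathcal S\,F_N(y,x),
\tag{3}
$$

where

$$
[dy]=\delta\Big(1-\sum_i y_i\Big)\prod_i dy_i,\qquad
[dx]=\delta^2\Big(\sum_i y_ix_i\Big)\prod_i d^2x_i,\qquad
\mathcal S=\bigotimes_iU(b+x_i)-1 .
$$

Sums over parton species, helicities and colours are understood. A Fourier transform in $b$ gives the amplitude at fixed momentum transfer.

At tree level $F_N$ is taken at order $g^{N-2}$. No hard propagator occurs after the target, since in a tree graph such a line carries a sum of momenta of the meson's partons.

The impact factor for the singlet exchange of two gluons with momenta $k_1,k_2$ follows by expanding $U$ to second order. Up to a constant, $\Phi_\tau$ is given by (3) with

$$
\mathcal S\;\to\;\mathcal S_2=\sum_{i,j}\mathbf T_i\cdot\mathbf T_j\,\big(e^{ik_1\cdot x_i}-1\big)\big(e^{ik_2\cdot x_j}-1\big).
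\tag{4}
$$

The two subtractions cost nothing, because the total colour charge $\sum_i\mathbf T_i$ annihilates singlets.

### 2.2 Vacuum-to-meson matrix elements of any twist

The $\varphi_{N,\nu}$ are the LCCF correlators. Up to constants, each is the Fourier transform in the $\lambda_i$ of

$$
\langle\rho|\prod_i\partial_\perp^{\nu_i}\phi_i(\lambda_in)|0\rangle,\qquad \phi_i\in\{\psi_+,\bar\psi_+,A_\perp\},
$$

times a factor $\sqrt{y_i}$ for each gluon. In the notation of [3], twist 2 gives $\varphi_1$, and twist 3 gives $\varphi_1^T$, $\varphi_A^T$, $\sqrt{y_g}B$ and $\sqrt{y_g}D$.

CCF uses gauge-invariant operators on a light ray [10]. Operators slightly off the ray, with straight Wilson lines, reduce to these by Taylor expansion. We use the basis of [11], which is obtained as follows.

Write $D_\mu=\partial_\mu-igA_\mu$ and $D_n=n\cdot D$. Modulo products of fields, the equations of motion (EOMs) make $D\cdots D\psi$ and $D\cdots DG$ totally symmetric in their dotted and in their undotted spinor indices. Extract as many factors $D_n$ as possible from a component. What remains is a collinear conformal primary $\chi$. By induction on the dimension, every local gauge-covariant field is a polynomial in the $D_n^k\chi$.

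Define the *weight* $\omega$ as dimension plus spin projection on $n$. A primary of conformal spin $j\ge\frac12$ has $\omega=2j$. The weights of $\psi_+$, $G_{ni}=n^\mu G_{\mu i}$, $A_\perp$, $\partial_\perp$ and $\partial_n$ are $2,3,1,1$ and $2$. The EOMs and the commutators $[D,D]$ preserve both weight and twist, since they are homogeneous under dilatations and boosts along $n$.

Our only assumption on the meson is the following.

**(C)** The DA of each colour-singlet product $\chi_1(\lambda_1n)\cdots\chi_m(\lambda_mn)$ of twist $\tau$ is supported on the simplex $u_a\ge0$, $\sum_a u_a=1$, and is bounded there by a constant times $\prod_a u_a^{\,j_a-1/2}$.

A conformal partial wave is a polynomial times $\prod_a u_a^{2j_a-1}$ [12]. Thus (C) asks for half of the conformal exponents, and it holds for any truncated conformal expansion. At twist 2 it reads $|\varphi_1|\le C\sqrt{y\bar y}$, with $\bar y=1-y$.

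### 2.3 Dictionary and end-point behaviour of the DAs

In the gauge $n\cdot A=0$ one has $G_{ni}=\partial_nA_i$, so

$$
A_i=\partial_n^{-1}G_{ni},\qquad \partial_i=D_i+ig\,\big(\partial_n^{-1}G_{ni}\big).
\tag{5}
$$

The iteration of (5) can be summed. For $\phi=\psi_+$, $\bar\psi_+$ or $G_{ni}$, each in its own colour representation,

$$
\phi(\lambda n+x)=\Omega\;e^{x^iD_i}\phi(\lambda n),\qquad
\Omega=1+ig\,\partial_n^{-1}\Big[\Omega\int_0^1ds\;x^ie^{s\,x^jD_j}G_{ni}(\lambda n)\Big].
\tag{6}
$$

To see this, let $\Omega(s)$ be the straight Wilson line from $\lambda n$ to $\lambda n+sx$, and $\Omega=\Omega(1)$. The first equation is the covariant Taylor formula. Differentiating the line along $n$ gives

$$
\partial_n\Omega=ig\,\Omega\int_0^1ds\;\Omega(s)^{-1}x^iG_{ni}(\lambda n+sx)\,\Omega(s),
$$

and the covariant Taylor formula for $G_{ni}$ turns this into the second equation.

Expanding (6) in $x$ writes each $\varphi_{N,\nu}$ as a finite sum of integrals of gauge-invariant DAs of the same twist. Conversely, the EOMs express the bad components and the $x^+$ derivatives through the good fields. Together with $D_i=\partial_i-igA_i$, they rewrite any gauge-invariant DA in terms of the $\varphi_{N,\nu}$.

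LCCF and CCF therefore expand the same tree graphs in two sets of operators that are mapped into each other twist by twist. Hence they give the same $\mathcal A_\tau$, and its CCF form is obtained by substituting (6) in (3). Lorentz covariance, that is, the $n$-independence condition of [3], further reduces the number of independent DAs. Nothing below needs that reduction.

We now show that (C) implies

$$
|\varphi_{N,\nu}(y)|\le C\prod_{i=1}^N y_i^{(1+|\nu_i|)/2}.
\tag{7}
$$

This extends to all Fock states the scaling $\ell_\perp^2\sim y$ discussed for the valence wave function in [13]. Here and below, $C$ denotes constants independent of the kinematics.

Call an expression *admissible* if it is built from primaries by taking products, applying $\partial_n$, and applying $\partial_n^{-1}$ to expressions of weight at least 3. Every admissible expression has $\omega\ge1$, and the good fields are admissible.

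The derivative $\partial_i$ maps admissible expressions to sums of admissible expressions. Indeed, it obeys the Leibniz rule, commutes with $\partial_n^{\pm1}$ and raises the weight. On a primary it is given by (5), where $D_i\chi$ is a polynomial in primaries and their $\partial_n$ derivatives. So every $\partial_\perp^{\nu_i}\phi_i$ is a sum of admissible expressions.

An admissible expression carrying the fraction $y$ has the form $\int\prod_a du_a\,\delta(y-\sum_a u_a)\,\sigma(u)\prod_a\chi_a(u_a)$. We claim that, for $0<y\le1$,

$$
\int\prod_a du_a\;\delta\Big(y-\sum_a u_a\Big)\,|\sigma(u)|\prod_a u_a^{\,j_a-1/2}\le C\,y^{(\omega-1)/2}.
\tag{8}
$$

This is true for a primary. The operator $\partial_n^{\pm1}$ multiplies the left side by $y^{\pm1}$ and changes $\omega$ by $\pm2$. For a product of two expressions one finds

$$
\int_0^ydu\;u^{(\omega_1-1)/2}(y-u)^{(\omega_2-1)/2}=C\,y^{(\omega_1+\omega_2)/2},
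$$

which is smaller than required. This proves (8) by induction. It also shows that $\partial_n^{-1}$ only acts on quantities vanishing at $y=0$, so it needs no pole prescription.

Now apply (8) to each of the $N$ fields and use (C). A quark with $|\nu_i|$ derivatives has $\omega=2+|\nu_i|$. A gluon has $\omega=1+|\nu_i|$ and an extra factor $\sqrt{y_i}$. Both give the exponent in (7). The bound holds for each term of the dictionary separately.

## 3 $\gamma^*\to\rho$ impact factor to arbitrary twist accuracy

### 3.1 Coefficient functions

A graph of order $g^{N-2}$ with $N$ final partons contains only $1\to2$ and $1\to3$ vertices. It is a tree $T$ with labelled leaves, whose root $v=0$ is the photon vertex. Each line feeds a cluster $A$ of final partons, with fraction $y_A$, momentum $\ell_A$ and centre $X_A=\sum_{i\in A}y_ix_i/y_A$.

For a binary vertex $v$ with daughters $A$ and $B$, set

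$$
\mu_v=\frac{y_Ay_B}{y_A+y_B},\qquad \xi_v=\sqrt{\mu_v}\,(X_A-X_B),\qquad p_v=\mu_v\Big(\frac{\ell_A}{y_A}-\frac{\ell_B}{y_B}\Big).
$$

A ternary vertex counts as two simultaneous splittings. It has two reduced masses $\mu,\mu'$ and two such vectors, jointly denoted $\xi_v$. These are Jacobi coordinates, with $p_v$ conjugate to $X_A-X_B$. For every tree,

$$
R^2\equiv\sum_i y_ix_i^2=\sum_v\xi_v^2,\qquad [dx]=\frac{d\xi}{\prod_i y_i},
\tag{9}
$$

where $d\xi$ is the Lebesgue measure on all the $\xi_v$.

The vertices are the standard light-front matrix elements [14], for states normalized to delta functions in $y$ and $x$. We include in them the minus sign from expanding $(Q^2+H)^{-1}$, and write them as

$$
c\,\mu^{-3/2}\,\mathbf e\cdot p\quad(\text{binary}),\qquad \frac{c}{\mu\mu'}\quad(\text{ternary}),\qquad \frac c\mu\quad(\gamma_L\to q\bar q).
\tag{10}
$$

The vector $\mathbf e$ is a circular polarization vector. The table gives $c$ up to constant coupling and colour factors.

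| Vertex | $c$ |
|---|---|
| $q\to q(z)\,g$ | $z^{1/2}$ or $z^{3/2}$ |
| $g\to g(z)\,g$ | $1$, $z^2$ or $\bar z^2$ |
| $g,\gamma_T\to q(z)\,\bar q$ | $z^{3/2}\bar z^{1/2}$ or $z^{1/2}\bar z^{3/2}$ |
| $\gamma_L\to q(z)\,\bar q$ | $Qz\bar z$ |
| four-gluon contact | $\bar z\sqrt{zu\bar u}$ |
| instantaneous gluon | $\{z,\ (1+z)\sqrt z\}\times\{u\bar u,\ (u-\bar u)\sqrt{u\bar u}\}$ |
| instantaneous quark | $u\sqrt{z\bar z\bar u}$ (quark parent), $zu\sqrt{\bar z\bar u}$ ($g$ or $\gamma_T$ parent) |

The alternatives in the binary rows correspond to helicities. In the ternary rows the daughters have fractions $y\bar zu$, $y\bar z\bar u$ and $yz$, where $y$ is the parent's fraction. The instantaneous line feeds the first two daughters, and in the last row the first daughter is the fermion.

The ternary entries are products of four factors:

- $\mu\mu'=y^2z\bar z^2u\bar u$;
- an inverse square root of the fraction of each external gluon;
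- $1/(y\bar z)^2$ or $1/(y\bar z)$ for an instantaneous gluon or quark;
- the sum or difference of fractions in each gluon current.

We shall use three properties of the table.

- **(V1)** Each $c$ is bounded. It changes by $O(\epsilon)$ when the fractions change by relative amounts $O(\epsilon)$.
- **(V2)** Suppose a daughter has fraction $y_s$ and each of its sisters has at least $y_*$. Then $|c|\le C\sqrt{y_s/y_*}$, unless that daughter is a gluon at a binary vertex. For ternary vertices this follows from $|c|\le C\sqrt{zu\bar u}$.
- **(V3)** In the excepted case, let the gluon have relative fraction $\bar z$, colour $a$ and polarization $\varepsilon$. Then $c\,\mathbf e=\text{const}\cdot g\,\mathbf T^a\varepsilon^*+O(\bar z)$. This is the eikonal vertex: it conserves the emitter's helicity, $\mathbf T^a$ is the emitter's colour generator, and the constant is the same for all emitters.

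Now write $(Q^2+H)^{-1}=\int_0^\infty dt_0\,e^{-t_0(Q^2+H)}$ and expand in the interaction. Let $t_v$ be the time between vertex $v$ and the target. Summing over the relative orderings of different branches leaves one condition: each $t_v$ is smaller than the time of its parent vertex.

A splitting raises the free energy by $p_v^2/\mu_v$, so the exponent is $Q^2t_0+\sum_vt_vp_v^2/\mu_v$. The Fourier transform therefore factorizes over the vertices. The transform of $e^{-tp^2/\mu}$ is $\mu E_t(\xi)$, with $E_t(\xi)=e^{-\xi^2/4t}/(4\pi t)$. All powers of $\mu$ cancel against (10), and

$$
F_N=\sum_T\int_{\rm ordered}\prod_vdt_v\;e^{-Q^2t_0}f_T,\qquad f_T=\prod_vc_v\,\mathcal D_vE_{t_v}(\xi_v).
\tag{11}
$$

Here $\mathcal D_v=-i\mathbf e\cdot\nabla$ at binary vertices other than $\gamma_L$, and $\mathcal D_v=1$ otherwise. A ternary vertex carries the product of two kernels. Colour matrices are contracted along the tree, and the usual fermion signs are understood.

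The time integrals are elementary. Every factor except the $\gamma_L$ vertex equals $\mathcal N_v\,e^{-\xi_v^2/4t_v}/(4t_v^2)$, where

$$
\mathcal N_v=\frac{i\,c_v}{2\pi}\,\mathbf e\cdot\xi_v\quad(\text{binary}),\qquad \mathcal N_v=\frac{c_v}{4\pi^2}\quad(\text{ternary}).
$$

Let $R_v^2$ be the sum of $\xi^2$ over $v$ and its descendants. Starting from the leaves, use

$$
\int_0^{t'}\frac{dt}{4t^2}\,e^{-R_v^2/4t}=\frac{e^{-R_v^2/4t'}}{R_v^2}.
\tag{12}
$$

The last integral, over $t_0$, gives a Bessel function. For transverse and longitudinal photons,

$$
F_N^T=QR\,K_1(QR)\sum_T\prod_v\frac{\mathcal N_v}{R_v^2},\qquad
F_N^L=\frac{K_0(QR)}{2\pi}\sum_Tc_0\prod_{v\ne0}\frac{\mathcal N_v}{R_v^2}.
\tag{13}
$$

Equations (3) and (13) give the amplitude at any twist. For $N=3$ the single Bessel function is known [15, 6]. Related structures appear in the multi-gluon wave functions of [16] and in the correspondence between coordinate-space and momentum-space graphs of [17].

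### 3.2 A uniform bound from colour coherence

Set $Q=1$, fix $M\ge0$, and define

$$
\|f\|=\int d\xi\,(1+R)^M|f|.
$$

By (9), this norm does not depend on the tree used to define $\xi$. Label the partons so that $y_1\le y_2\le\dots\le y_N$, and put $\delta=\sqrt{y_1/y_2}$. We prove that, uniformly in all the fractions,

$$
\|F_N\|\le C\,\delta\,(1+|\ln\delta|).
\tag{14}
$$

**Single trees.** We have $\int d^2\xi\,|\xi|^k|\nabla^lE_t|\propto t^{(k-l)/2}$ and $t_v\le t_0$. With (V1), this gives

$$
\|f_T\|\le C\,w,\qquad \big\|R\,|\nabla f_T|\big\|\le C\,w\sum_v\sqrt{t_0/t_v},\qquad
w=(1+t_0)^{M/2}\prod_{v:\,\mathcal D_v\ne1}t_v^{-1/2}.
\tag{15}
$$

The function $e^{-t_0}w$ is integrable over the ordered times. So each tree has bounded norm, and (14) needs proof only for small $\delta$.

By (V2), a tree contributes $O(\delta)$ unless parton 1 is a gluon created at a binary vertex. The remaining trees are individually of order one, and we must show that they cancel.

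**Removing the softest gluon.** Such a tree corresponds uniquely to a pair $(T',e)$. Here $T'$ is a tree for partons $2,\dots,N$, and $e$ is the line of $T'$ that emits the gluon. The emission time $t$ ranges over the lifetime of $e$.

Every line of $T'$ has fraction at least $y_2$. By (V1) and (V3), we may replace the emission vertex by the eikonal one, and the other $c_v$ by their values in $T'$. The error in the norm is $O(\delta^2)$.

Next we change coordinates. Let $\xi'$ consist of the Jacobi vectors of $T'$ together with

$$
\xi_s=\sqrt{y_1(1-y_1)}\,(X'-x_1),
$$

where $X'$ is the centre of partons $2,\dots,N$. This system does not depend on $e$. Both $\xi$ and $\xi'$ are orthonormal for $R^2$, so $\xi=O\xi'$ with $O$ orthogonal.

We claim that $O=1+O(\delta)$. In the variables $\eta_i=\sqrt{y_i}\,x_i$, the Jacobi vector of clusters $(A,B)$ has coefficients $\sqrt{\mu y_i}/y_A$ for $i\in A$ and $-\sqrt{\mu y_i}/y_B$ for $i\in B$.

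- Adding parton 1 to $A$ changes these coefficients by $O(\delta^2)$. It also creates a coefficient of $\eta_1$ of size at most $\sqrt{y_1/y_A}\le\delta$.
- For $B=\{1\}$, the vector equals $-\eta_1+O(\delta R)$ whatever $A$ is. This applies both to the emission vertex and to $\xi_s$.

The claim follows. For small $\delta$ we can thus write $O=e^Y$, with $Y$ antisymmetric and of size $O(\delta)$.

The norm is invariant under rotations. Integrate the derivative of $f_T$ along the path $e^{sY}$, $0\le s\le1$, and use the second bound in (15). Combining this with the first bound gives

$$
\|f_T\circ O-f_T\|\le C\,w\sum_v\min\big(1,\ \delta\sqrt{t_0/t_v}\big).
$$

The most singular time integral is

$$
\int_0^{t_0}\frac{dt_v}{\sqrt{t_v}}\,\min\big(1,\ \delta\sqrt{t_0/t_v}\big)=2\sqrt{t_0}\;\delta\,(1+|\ln\delta|).
$$

Hence replacing $\xi$ by $\xi'$ costs $O\big(\delta(1+|\ln\delta|)\big)$.

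**Cancellation.** After these replacements, fix $T'$, its vertex times, and $t$. The sum over $e$ is proportional to

$$
\varepsilon^*\!\cdot\nabla E_t(\xi_s)\;\times\sum_{e\ \text{present at time}\ t}\big(f_{T'}\ \text{with}\ \mathbf T^a\ \text{inserted on}\ e\big).
$$

The lines present at a given time form a colour singlet, because they were produced from the photon by colour-conserving vertices. Their total charge vanishes, and so does the sum. Only the error terms remain, which proves (14).

### 3.3 Absence of end-point singularities

Let $d=\max_i|x_i|$. Suppose that the matrix elements of $\mathcal S$ between colour singlets obey

$$
|\mathcal S|\le C\min(1,\kappa^2d^2),
\tag{16}
$$

where $\kappa=\infty$ is allowed. Under (C), we show that all integrals in (3) converge absolutely and that

$$
\boxed{\;|\mathcal A_\tau|\le C_\tau\,Q^{1-\tau}\,L(\kappa^2/Q^2)\;}
\tag{17}
$$

with $C_\tau$ depending only on the meson and on the constant in (16).

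Since $y_ix_i^2\le R^2$, we have

$$
|x^\nu|\le R^{|\nu|}\prod_i y_i^{-|\nu_i|/2},\qquad d^2\le R^2/y_1 .
$$

The $\nu$-dependent powers of $y_i$ cancel exactly against those in (7). This is why the end-point behaviour of the integrand does not worsen with the twist. Including the Jacobian in (9) leaves the factor $\prod_i y_i^{-1/2}$.

Now use (14) with $M=|\nu|+2$, and restore $Q$ by dimensional analysis. With $a=\kappa^2/Q^2$, each term of (3) is bounded by

$$
C\,Q^{1-\tau}\int_{y_1\le\dots\le y_N}[dy]\;\frac{1+\ln(y_2/y_1)}{y_2}\;\prod_{i\ge3}y_i^{-1/2}\;\min\Big(1,\frac a{y_1}\Big).
$$

The delta function removes $y_N\ge1/N$. The integrals over $y_3,\dots,y_{N-1}$ converge. The integral over $y_2$, which is absent for $N=2$, is at most $(1+|\ln y_1|)^2$. We are left with

$$
\int_0^1dy_1\,(1+|\ln y_1|)^2\min\Big(1,\frac a{y_1}\Big)\le C\,L(a).
\tag{18}
$$

This proves (17). By the last remark of Section 2.3, the CCF form also converges term by term. We draw five consequences.

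**Arbitrary targets.** Unitarity of $U$ gives (16) with $\kappa=\infty$. The amplitude at fixed $b$ is therefore finite at every twist, uniformly in the target field.

**Smooth targets.** If $|\nabla U|\le\kappa$ and $|\nabla\nabla U|\le\kappa^2$, then (16) holds. Indeed, on expanding around $b$, the constant rotation acts trivially on singlets. The linear term is a sum of colour generators and has no matrix element between singlets. The twist-$\tau$ amplitude is then $O(Q^{-1-\tau}\ln^3Q)$, so the end points do not upset the power counting.

**Two-gluon exchange.** Equation (4) gives

$$
|\mathcal S_2|\le C\min(1,|k_1|d)\,\min(1,|k_2|d)\le C\min\big(1,|k_1||k_2|d^2\big).
$$

This proves (1). In particular, $\Phi_\tau$ vanishes when either gluon momentum goes to zero, as gauge invariance requires.

**BFKL convolution.** The Mellin transform $\int_0^\infty dk^2\,(k^2)^{-1-\gamma}\,\Phi_\tau(k,-k)$ is analytic for $0<\mathrm{Re}\,\gamma<1$ at every twist. Coherence is essential here. The single-tree bound would only give $\Phi_\tau=O(|k|)$, which just misses the line $\mathrm{Re}\,\gamma=\frac12$ on which the BFKL eigenfunctions lie.

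**Collinear limit.** Keep only the term of $\mathcal S_2$ bilinear in $k_1$ and $k_2$, and impose a cut $y_i>y_0$. Then $\min(1,a/y_1)$ in (18) is replaced by $a/y_1$. The result grows at most like $|\ln y_0|^3$, so no power-like end-point divergence occurs at any meson twist.

### 3.4 Comparison with twist 3 and sharpness

In momentum space, $F_2^T$ is proportional to $\{y,-\bar y\}\,\mathbf e\cdot\ell/(\ell^2+y\bar yQ^2)$. At twist 3 the factor $x^\nu$ acts as a derivative in $\ell$. In the forward limit $\mathcal S_2$ takes the difference of the values at $\ell=0$ and $\ell=k$. With $a=k^2/Q^2$,

$$
Q^2\left[\frac{\partial}{\partial\ell_j}\frac{\ell_i}{\ell^2+y\bar yQ^2}\right]^{\ell=0}_{\ell=k}
=\frac{a\,(a+2y\bar y)}{y\bar y\,(a+y\bar y)^2}\,\delta_{ij}
+\frac{2a}{(a+y\bar y)^2}\Big(\frac{k_ik_j}{k^2}-\frac{\delta_{ij}}2\Big).
\tag{19}
$$

These are the two-parton non-flip and flip kernels of [4].

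For $N=3$, let parton 3 be the gluon, and drop the ordering of the fractions. Emission from parton 2 contributes to $F_3^L$ a term proportional to

$$
Q\,y_1\,\{y_2+y_3,\ y_2\}\;y_3^{-1/2}\,K_0(QR)\,\frac{\mathbf e\cdot(x_2-x_3)}{(x_2-x_3)^2}.
$$

The correlator $\varphi_{3,0}$ is $y_3^{-1/2}$ times the sum or difference of the normalized vector and axial DAs. These DAs therefore acquire the weights $y_1(1+2y_2/y_3)$ and $y_1$. In the same way, the instantaneous term of $F_3^T$ gives $\frac{y_1y_2}{1-y_2}\frac QRK_1(QR)$. All three expressions match the corresponding terms in Section 3.2 of [7], up to overall normalization.

The power of $a$ in (1) is optimal, and a logarithm is unavoidable. The non-flip kernel in (19) multiplies $(2y-1)\varphi_1^T+\varphi_A^T$. For $\varphi_1=6y\bar y$ and $B=D=0$, the Wandzura–Wilczek formulas of [3] give $-\frac32y\bar y\,[1+(2y-1)^2]$ for this combination. The integral over $y$ then behaves as $a\ln(1/a)$.

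Some condition like (C) is also necessary. For a transverse photon and odd $|\nu|$, the two-parton coefficient contains $(y\bar yQ^2)^{-(|\nu|+1)/2}$ from the term at $\ell=0$. If all transverse moments of the wave function vanished only like $y\bar y$, as in a factorized model, the integral would diverge from twist 5 on. The bound (7) excludes this behaviour.

## 4 Conclusion

The tree-level $\gamma^*\to\rho$ impact factor is given at every twist by Eqs. (3) and (13), and its LCCF and CCF forms agree. Under condition (C), it is free of end-point singularities on any target and vanishes as $|k_1||k_2|$ up to logarithms. The properties found at twist 3 in [3] thus hold for the whole twist expansion, at any momentum transfer and with saturation included.

Condition (C) is an assumption on the non-perturbative input. It excludes terms concentrated at zero momentum fraction, and infinite sums of partial waves, such as the renormalon model of [18], need not satisfy it. We have not included loop corrections or controlled the growth of $C_\tau$, so no claim is made about the convergence of the sum over twists. The third power of the logarithm in (1) is an upper bound and may not be attained.
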